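# A sharp Chern–Lashof theorem for maps with singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yamauchi extended the Chern–Lashof inequality to admissible frontals. We prove it for every smooth map whose points of corank at least two satisfy a sharp measure condition, and we add a term determined by the singular set. For wave fronts in $\mathbb R^3$ with cuspidal edges, the new bound is the exact infimum of the total absolute curvature, for every orientable surface and every prescribed singular set. We also classify all frontals with non-degenerate singularities and total absolute curvature $2$, with no admissibility or first-kind hypothesis.

## 1. Introduction

Throughout, $M$ is a closed connected smooth manifold of dimension $n\ge1$, not necessarily orientable, and $f:M\to\mathbb R^N$ is smooth. The *corank* at $p$ is $\dim\ker df_p$. The *singular set* $\Sigma$ is the set of points of positive corank.

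The map $f$ is a *frontal* if $M\setminus\Sigma$ is dense and the tangent planes extend to a smooth field $\Pi$ of unoriented $n$-planes. A frontal is a *wave front* if $(f,\Pi)$ is an immersion. Let $\lambda$ be the determinant of $df:TM\to\Pi$ in local frames. A singular point $p$ of a smooth map is *non-degenerate* if the map is a frontal near $p$ and $d\lambda_p\ne0$. Such a point has corank one, and $\Sigma$ is a hypersurface near it. It is of the *first kind* if $\ker df_p$ is transverse to $\Sigma$, and of the *second kind* otherwise.

Put $h_w=w\cdot f$. The *total absolute curvature* of $f$ is
$$
\tau(f)=\frac1{\operatorname{vol}S^{N-1}}\int_{S^{N-1}}\#\operatorname{Crit}(h_w)\,dw\ \in[2,\infty].
$$
Each critical point is counted once. This equals the curvature integrals of Chern–Lashof and of Yamauchi whenever those are defined (Section 2). Let $b(M)$ be the sum of the Betti numbers over any field, and let $\gamma(M)\ge b(M)$ be the least number of critical points of a Morse function on $M$.

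### Previous results

Chern and Lashof [CL] proved that an immersion has $\tau\ge b(M)$, that $\tau<3$ forces $M$ to be homeomorphic to $S^n$, and that $\tau=2$ characterizes convex hypersurfaces.

Kossowski and Scherfner [KS] considered co-orientable wave fronts in $\mathbb R^3$ of an orientable surface of genus $g$. They assumed non-degenerate singularities, with the points of the second kind isolated, and proved
$$
2\pi\tau(f)=\int_M|K|\,dA+2\int_\Sigma\kappa\,ds\ \ge\ 2\pi(2+2g).\tag{1}
$$

The strongest result for frontals that I know is Yamauchi's [Y1]. He calls a frontal *admissible* if all its singular points are non-degenerate and those of the second kind lie in a hypersurface of $\Sigma$. For oriented $M$ and co-orientable admissible $f$ he proves:

- **[Y1, Theorem A]** $\tau\ge b(M)$. If $\tau<3$, then $M$ is homeomorphic to $S^n$. If $\tau=2$, then $f(M)$ lies in an affine $(n+1)$-plane.
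- **[Y1, Theorem B]** Suppose that $\Sigma\neq\emptyset$ and all its points are of the first kind. Then $\tau=2$ if and only if $M$ and $\Sigma$ are homeomorphic to spheres and $f(M)$ is an $n$-dimensional convex body with boundary $f(\Sigma)$.

Related papers treat non-co-orientable curves [HTY] and equiaffine immersions [Y2]. Kuiper [K2] has Morse relations for much more general maps, but there the critical points carry homological multiplicities. Without multiplicities the inequality can fail, by Theorem 2(c) below.

### New results

For a closed hypersurface $\Gamma\subset M$, possibly disconnected or empty, define
$$
\rho(M,\Gamma)=\text{the least size of a set that meets the closure of every component of }M\setminus\Gamma .
$$
If there are $c$ components, then $\rho\ge c/2$. If $\Gamma$ bounds $k\geq 1$ disjoint closed balls and $n\ge 2$, then $\rho=k$.

**Theorem 1.** *Let $f:M\to\mathbb R^N$ be a smooth map satisfying*

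**(H)** *for each $0\le k\le n-2$, the set $\{\operatorname{rank}df=k\}$ has $k$-dimensional Hausdorff measure zero.*

*Then $\tau(f)\ge\gamma(M)$. Moreover, if $n\ge2$ and $\Gamma\subset M$ is any closed hypersurface consisting of singular points of the first kind, then*
$$
\tau(f)\ \ge\ \gamma(M)+4\big(\rho(M,\Gamma)-1\big).\tag{2}
$$

Condition (H) is vacuous when the corank is at most one. For such maps, the hypotheses of orientability, co-orientability, admissibility, non-degeneracy and being a frontal are all removed. Condition (H) also holds if, for each $j\ge2$, the corank $j$ locus is a submanifold of codimension greater than $j$. This covers wave fronts in $\mathbb R^{n+1}$ for which that locus has its generic codimension $j(j+1)/2$.

**Theorem 2 (sharpness).**

(a) *Let $M$ be an orientable surface of genus $g$, and let $\Gamma\subset M$ be any nonempty finite union of disjoint smooth circles. Over all wave fronts $M\to\mathbb R^3$ whose singular set is $\Gamma$ and consists of cuspidal edges,*
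$$
\inf\Big(\int_M|K|\,dA+2\int_\Gamma\kappa\,ds\Big)=2\pi(2+2g)+8\pi\big(\rho(M,\Gamma)-1\big).
$$

(b) *For all $n\ge2$ and $k\ge1$, there are wave fronts $S^n\to\mathbb R^{n+1}$ with only first-kind singularities, with $\rho(S^n,\Sigma)=k$, and with $\tau$ arbitrarily close to $2+4(k-1)$.*

(c) *In (H), "measure zero" cannot be replaced by "finite measure". For each $n\ge2$ there are real-analytic frontals of corank at most two, whose corank two locus is a closed $(n-2)$-manifold, with $\tau(f)/b(M)$ arbitrarily small.*

For example, suppose the cuspidal edges of a sphere bound $k$ disjoint discs. Then (1) gives the bound $4\pi$, and Fenchel's theorem for the edges gives $4\pi k$. The exact infimum is $4\pi(2k-1)$.

Now let $\Omega$ be the convex hull of $f(M)$ and put $d=\dim\Omega$. Interior and boundary are taken in the affine span of $\Omega$.

Call $f$ a *convex fold* if $d=n$, the boundary $\partial\Omega$ is smooth, and there is a diffeomorphism
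$$
M\cong\{(z,t)\in\Omega\times\mathbb R:\ t^2=r(z)\}
$$
under which $f$ becomes $(z,t)\mapsto z$. Here $r$ is a smooth function that is positive on $\operatorname{int}\Omega$ and vanishes on $\partial\Omega$ with nonzero differential.

**Theorem 3 (equality).**

(a) *If a smooth map has $\tau<3$, then $M$ is homeomorphic to $S^n$. If $\tau=2$, then either $d=n+1$ and $f(M)=\partial\Omega$, or $d\le n$ and $f(M)=\Omega$.*

(b) *Suppose that $\tau(f)=2$ and that $p$ is a non-degenerate singular point. The other singularities may be arbitrary. Then $d=n$, $f(p)\in\partial\Omega$, and $p$ is of the first kind. In particular, every wave front with a non-degenerate singular point has $\tau>2$.*

(c) *A frontal with only non-degenerate singularities has $\tau=2$ if and only if it is an embedding onto a convex hypersurface of an $(n+1)$-plane or a convex fold. In both cases $M$ is diffeomorphic to the standard sphere.*

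Thus the first-kind hypothesis of [Y1, Theorem B] becomes a conclusion, and the map itself is determined by $\Omega$ up to reparametrization.

The new results are Theorems 1, 2 and 3(b),(c). Part 3(a) belongs to the circle of Reeb's theorem and Kuiper's work on tight maps [K3], and I claim no novelty for it. We derive it together with a description of the fibres of $f$, which is needed for (b) and (c).

## 2. Generic height functions

The set of $w$ for which $h_w$ has at least $m$ critical points is $\sigma$-compact, so $\tau$ is well defined. By homogeneity, "almost every $w$" may refer to $S^{N-1}$ or to $\mathbb R^N$.

Near a point where $\operatorname{rank}df\ge k$, we can permute the coordinates of $\mathbb R^N$ and choose coordinates $(x,y)\in\mathbb R^k\times\mathbb R^{n-k}$ on $M$ so that
$$
f(x,y)=(x,F(x,y)).\tag{3}
$$
Write $w=(a,b)\in\mathbb R^k\times\mathbb R^{N-k}$ and $\Phi_b=-\partial_x(b\cdot F)$. Then
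$$
\partial_xh_w=a-\Phi_b,\qquad \partial_yh_w=b\cdot\partial_yF.\tag{4}
$$

**Lemma 4.** *For almost every $w$, every critical point $p$ of $h_w$ has the following properties.*

1. *$\operatorname{rank}\operatorname{Hess}_ph_w\ge\operatorname{rank}df_p$.*
2. *If (H) holds, then $\operatorname{rank}df_p\ge n-1$.*
3. *If $p$ is a non-degenerate singular point of $f$, then $\operatorname{Hess}_ph_w$ is nonsingular.*

*Proof.* Countably many charts suffice, so we work in one chart (3). All exceptional sets below are $\sigma$-compact. By Fubini's theorem, such a set is null if its slice for each fixed $b$ is null. At a critical point, $a=\Phi_b(p)$.

(1) By Sard's theorem, almost every $a$ is a regular value of $\Phi_b$. The first $k$ rows of the Hessian form the matrix $-d\Phi_b$, which then has rank $k$.

(2) Let $k\le n-2$. Since $\Phi_b$ is locally Lipschitz, (H) implies that $\Phi_b(\{\operatorname{rank}df=k\})$ is null in $\mathbb R^k$.

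(3) Take $k=n-1$ and a chart in which all singular points are non-degenerate. The plane $\Pi$ is spanned by the vectors $\partial_{x_i}f$ and a smooth unit vector $(0,u)$. In this frame $\partial_yF=\lambda u$. By (4), the rows of the Hessian at a critical point $p\in\Sigma$ are
$$
-d\Phi_b\quad\text{and}\quad(b\cdot u)\,d\lambda .
$$
The Hessian is therefore nonsingular if $b\cdot u(p)\neq0$ and $p$ is a regular point of $\Phi_b|_\Sigma:\Sigma\to\mathbb R^{n-1}$. Sard's theorem gives the second condition for almost every $a$. The first can fail only for $w$ in
$$
\{(\Phi_b(p),b):\ p\in\Sigma,\ b\cdot u(p)=0\}.
$$
This is a smooth image of a manifold of dimension $(n-1)+(N-n)=N-1$, so it is null in $\mathbb R^N$. ∎

**The curvature integral.** Let $B$ be the unit normal bundle over $M\setminus\Sigma$, and let $G$ be the Lipschitz–Killing curvature. Put
$$
\bar B=\{(p,w)\in M\times S^{N-1}:\ \operatorname{rank}df_p=n-1,\ w\perp df(T_pM)\},\qquad\bar\nu(p,w)=w.
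$$
Assume (H), and assume that the corank one points lie in a countable union of hypersurfaces. By (3), $\bar B$ lies in a countable union of $(N-1)$-manifolds. The area formula and Lemma 4(2) give
$$
\operatorname{vol}(S^{N-1})\,\tau(f)=\int_B|G|\,d\mu_B+\int_{\bar B}|\bar\nu^*dw|.\tag{5}
$$
For an admissible frontal, $\bar B$ is the unit normal bundle of $f|_\Sigma$, and the last integrand is its curvature density $|\bar G|\,d\mu_{\bar B}$. So (5) is Yamauchi's definition of $\tau$. For surfaces in $\mathbb R^3$ it gives the equality in (1).

For a frontal with only non-degenerate singularities, both integrands extend continuously to compact manifolds. Hence $\tau<\infty$ for such frontals.

## 3. Proof of Theorem 1

Under (H) there need not be any Morse height function, as a closed curve containing the arc $(t^3,t^4)$ shows. However, Lemma 4 bounds the nullity of the Hessian by one, and this is enough.

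**Lemma 5.** *Suppose that $h:M\to\mathbb R$ has finitely many critical points, each with Hessian of rank at least $n-1$. Then there is a Morse function $\tilde h$ with $\operatorname{Crit}\tilde h\subset\operatorname{Crit}h$, such that every local minimum (maximum) point of $h$ is a local minimum (maximum) point of $\tilde h$.*

*Proof.* Near a degenerate critical point, the splitting lemma (the Morse lemma with a parameter) gives centred coordinates $(x,y)\in\mathbb R^{n-1}\times\mathbb R$ on a box in which
$$
h=Q(x)+\varphi(y),
$$
where $Q$ is a nonsingular quadratic form. The critical point is isolated, so we may assume $\varphi'(y)\ne0$ for $y\ne0$.

We change $\varphi$ to a function $\tilde\varphi$, on a compact subset of $(-\varepsilon,\varepsilon)$, as follows.

- If $\varphi'$ has the same sign on both sides of $0$, replace $\varphi'$ by a nowhere zero function with the same integral over $[-\varepsilon,\varepsilon]$.
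- Otherwise replace $\varphi'$ by a function that has the same sign at every point, equals $\pm y$ near $0$, and has the same integrals over $[-\varepsilon,0]$ and $[0,\varepsilon]$.

In both cases $\tilde\varphi([-\varepsilon,\varepsilon])=\varphi([-\varepsilon,\varepsilon])$. Hence $\sup|\tilde\varphi-\varphi|\to0$ as $\varepsilon\to0$.

Fix a compactly supported cutoff $\chi(x)$ equal to $1$ near $0$, and put
$$
\tilde h=Q(x)+\varphi(y)+\chi(x)\big(\tilde\varphi(y)-\varphi(y)\big).
$$
On the support of $\nabla\chi$, the norm $|\nabla Q|$ has a positive lower bound. So for small $\varepsilon$ we have $\partial_x\tilde h\ne0$ whenever $x\ne0$. Near $x=0$ we have $\tilde h=Q+\tilde\varphi$.

Thus $\tilde h$ has no critical point in the box in the first case. In the second case its only critical point there is the origin, which is non-degenerate. A local extremum of $h$ falls under the second case and keeps its type. Do this at every degenerate critical point. ∎

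*Proof of Theorem 1.* It suffices to bound $\#\operatorname{Crit}h$ from below for $h=h_w$, with $w$ as in Lemma 4. We may assume that this number is finite. By Lemma 4(1),(2), Lemma 5 applies, so
$$
\#\operatorname{Crit}h\ge\#\operatorname{Crit}\tilde h\ge\gamma(M).
$$

Now let $U$ be a component of $M\setminus\Gamma$, and let $p$ minimize $h$ on $\bar U$. We claim that $p$ is a local minimum point of $h$ on $M$. This is clear if $p\in U$.

If $p\in\Gamma$, then $\bar U$ contains a closed half-neighbourhood of $p$ bounded by $\Gamma$. So $dh_p$ vanishes on $T_p\Gamma$. It also vanishes on the transverse line $\ker df_p$, so $p$ is critical. The Hessian at $p$ is nonnegative on a half-space of $T_pM$, and hence on all of $T_pM$. By Lemma 4(3) it is positive definite. This proves the claim.

Consequently $h$ has at least $\rho=\rho(M,\Gamma)$ local minimum points. The same argument gives at least $\rho$ local maximum points. Both statements pass to $\tilde h$.

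We now use the standard cancellation theorem ([Mo]; [Mi2, Theorem 8.1]). On a closed connected manifold, all but one of the index $0$ points of a Morse function can be cancelled against equally many index $1$ points. For $n\ge2$ this leaves the number of index $n$ points unchanged. Applying it to $\tilde h$, and then to the negative of the result, gives
$$
\gamma(M)\le\#\operatorname{Crit}\tilde h-2(\rho-1)-2(\rho-1).
$$
Integrating over $w$ proves (2). ∎

## 4. Proof of Theorem 2

We use the classical device of stretching in one direction (cf. [K1]).

**Lemma 6.** *Let $f=(f',z):M\to\mathbb R^{N-1}\times\mathbb R$ have $\tau(f)<\infty$. Suppose that $z$ is a Morse function with $m$ critical points. Then $\tau(\varepsilon f',z)\to m$ as $\varepsilon\downarrow0$.*

*Proof.* For $v\in\mathbb R^{N-1}$ put $c(v)=\#\operatorname{Crit}(v\cdot f'+z)$. Central projection of a hemisphere, followed by rescaling, gives
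$$
\tau(\varepsilon f',z)=\int c(v)\,P_\varepsilon(v)\,dv,\qquad P_\varepsilon(v)=C_N\,\varepsilon\,(\varepsilon^2+|v|^2)^{-N/2},
$$
where $\int P_\varepsilon=1$. Since $z$ is Morse, $c=m$ on some ball $|v|<\delta$. Outside that ball, $P_\varepsilon\le\varepsilon(1+\delta^{-2})^{N/2}P_1$. As $\int cP_1=\tau(f)<\infty$, the result follows. ∎

### Building blocks

Write $\mathbb R^{n+1}=\mathbb R\times\mathbb R^n$, with first coordinate $x$ and last coordinate $z$. Self-intersections are allowed throughout.

*Lenses.* Let $s$ be a smooth odd function with $s(u)=u^3$ near $0$ and $s(u)=1$ for $u\ge\frac12$. A lens is the map
$$
S^n\subset\mathbb R\times\mathbb R^n\to\mathbb R^{n+1},\qquad(u,v)\mapsto(s(u),v).
$$
It is an immersion off the equator $u=0$. Near the equator it is obtained by rotating an ordinary cusp, so it is a wave front with a cuspidal edge there. Its two halves contain the flat faces $\{\pm1\}\times\{|v|^2\le\frac34\}$. The function $z$ has exactly two critical points, a non-degenerate minimum and a non-degenerate maximum. Both lie on the equator.

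*Necks.* A neck is a map
$$
[-1,1]\times S^{n-1}\to\mathbb R^{n+1},\qquad(t,\theta)\mapsto\big(\sigma(t),\tfrac18(1+t^2)\theta\big),
$$
where $\sigma$ is smooth and is constant on each of $[-1,-\frac12]$ and $[\frac12,1]$.

- A *smooth neck* has $\sigma(t)=t$ near $0$. It is an immersion.
- A *cuspidal neck* has $\sigma(t)=t^3$ near $0$. It is a wave front whose singular set is the cuspidal edge $t=0$.

In both cases $z$ has exactly two critical points. They are non-degenerate, and neither is a local extremum. The ends of a neck are flat annuli of outer radius $\frac14$. A neck can therefore be glued smoothly in place of two flat coaxial balls of that radius.

### Proof of (b)

Take $k$ copies of the lens, all with the same image. For $1\le i<k$, join the faces $x=-1$ of the $i$th and $(i+1)$st copies by a smooth neck with both ends in the hyperplane $x=-1$. Shrink and translate the necks parallel to this hyperplane so that the removed balls are disjoint.

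The domain is a connected sum of spheres, so it is $S^n$. The singular set bounds $k$ disjoint balls, namely the halves $u\ge0$, so $\rho=k$. The Morse function $z$ has $2k+2(k-1)=2+4(k-1)$ critical points. Now apply Lemma 6. ∎

### Proof of (a)

Since $\gamma(M)=2+2g$, the lower bound is (2).

For the upper bound, form the weighted graph of $(M,\Gamma)$, as in [HMR]. Its vertices are the components of $M\setminus\Gamma$, weighted by their genera. Its edges are the circles of $\Gamma$, with loops and multiple edges allowed. By the classification of orientable surfaces, this graph determines $(M,\Gamma)$ up to diffeomorphism.

Choose $\rho=\rho(M,\Gamma)$ points meeting the closures of all the components. A point inside a component can be replaced by a point of its boundary, so we may take all the points on $\Gamma$. By minimality they lie on distinct circles. We obtain $\rho$ edges that together touch every vertex.

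Take one oriented lens for each of these edges, and assign its two halves to the two ends of the edge. Then attach necks, compatibly with the orientations, as follows.

1. If $j$ halves are assigned to a vertex, join them in a chain by $j-1$ smooth necks.
2. If the vertex has weight $g'$, attach $g'$ further smooth necks with both ends on these halves.
3. For each remaining edge, join halves assigned to its two ends by a cuspidal neck.

The resulting oriented surface, with its singular set, has the given weighted graph.

It remains to realize these attachments in $\mathbb R^3$ without creating further critical points of $z$. Translate the lenses in the $x$-direction so that their flat faces are disjoint. Each face contains a square $I\times[-\frac12,\frac12]$, where $I$ is a segment in the $(x,y)$-plane. For the $i$th neck choose two subarcs of the appropriate segments, with all the chosen subarcs pairwise disjoint.

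Any two finite ordered families of equally many disjoint oriented smooth arcs in the plane are related by a diffeomorphism of the plane. To see this, shrink the arcs, move them, and use isotopy extension. So there is a diffeomorphism $\psi$ of the plane that carries the $i$th pair of arcs, for every $i$, onto
$$
\{-1\}\times[2i-\tfrac12,2i+\tfrac12]\quad\text{and}\quad\{1\}\times[2i-\tfrac12,2i+\tfrac12],
$$
with each arc in whichever direction we prescribe.

Apply $\psi\times\mathrm{id}$ to the lenses. This preserves wave fronts, cuspidal edges and the function $z$. From the $i$th pair of squares remove the discs of radius $\frac14$ centred at $(\pm1,2i,0)$, and glue in a translate of a neck with $\sigma(\pm1)=\pm1$. Reversing the direction of one arc reverses the orientation of one gluing circle. We can therefore choose the directions so that the orientations extend over every neck.

We have built a wave front of $M$ whose singular set is $\Gamma$ and consists of cuspidal edges. On it, $z$ is a Morse function with exactly $2\rho$ local extrema. It therefore has $2\rho-(2-2g)$ saddles, and
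$$
4\rho-2+2g=(2+2g)+4(\rho-1)
$$
critical points in all. Lemma 6 completes the proof. ∎

If the graph is bipartite, these fronts are co-orientable, so they belong to the class considered in [KS] and [Y1].

### Proof of (c)

Let $M_m\subset\mathbb{CP}^2$ be the Fermat curve $X^m+Y^m=Z^m$, with $m\ge2$. Then $b(M_m)=2+(m-1)(m-2)$. Define
$$
f=[X:Z]:M_m\to\mathbb{CP}^1=S^2\subset\mathbb R^3 .
$$
This is an analytic frontal with unit normal $f$. It is a branched covering of degree $m$. Its singular points are the $m$ points with $Y=0$, and $df=0$ at each of them.

For almost every $w\in S^2$, the critical points of $h_w$ are these $m$ points and the $2m$ preimages of $\pm w$. So $\tau(f)=3m$, and $\tau(f)/b(M_m)\to0$ as $m\to\infty$.

For $n\ge3$, take the product of $f$ with the inclusion $S^{n-2}\subset\mathbb R^{n-1}$. This doubles both $\tau$ and $b$. The corank two locus consists of $m$ copies of $S^{n-2}$. ∎

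## 5. The fibres of a map with $\tau=2$

If $\tau<3$, some height function has exactly two critical points. By Reeb's theorem, in the form due to Milnor and Rosen that allows degenerate critical points [Mi1, §4], $M$ is homeomorphic to $S^n$.

From now on assume $\tau(f)=2$. Then almost every $h_w$ has exactly two critical points. In particular $f$ is not constant. A height function depends, up to a constant, only on the projection of $w$ to the linear space parallel to $\Omega$. So we may assume $N=d$. We use Čech cohomology with integer coefficients.

**Lemma 7.** *For every $w\in S^{d-1}$ and every $c$ with $\min h_w\le c<\max h_w$, the set $U=\{h_w>c\}$ is contractible.*

*Proof.* By Whitehead's theorem, it suffices to contract each nonempty compact set $C\subset U$ inside $U$.

First suppose that $h_w$ has exactly two critical points. Then its maximum point is the only critical point in $U$. The gradient flow preserves $U$. In finite time it carries $C$ into a coordinate ball about the maximum point that is contained in $U$.

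For general $w$, choose $c'$ with $c<c'<\min_Ch_w$. If $w'$ is close enough to $w$, then
$$
C\subset\{h_{w'}>c'\}\subset U.
$$
Choose such a $w'$ for which $h_{w'}$ has exactly two critical points. The middle set is nonempty and is not all of $M$, so the first case applies to it. ∎

We need the following consequence of a lemma of Weiss [W, Lemma 2.2]. It is stated in this form in [G, Lemma 2.2].

> Let $X$ and $W$ be manifolds and let $E\subset X\times W$ be open. If all fibres of the projection $E\to W$ are nonempty and contractible, then this projection is a homotopy equivalence.

Ghomi [G] applies it to both projections of an incidence set in order to study shades of immersed hypersurfaces. We use the same device for half-spaces.

**Proposition 8.** *We have $d\le n+1$. If $q\in\partial\Omega$, then $f^{-1}(q)$ has the cohomology of a point. If $q\in\operatorname{int}\Omega$, then $f^{-1}(q)$ is empty when $d=n+1$, and has the cohomology of $S^{n-d}$ when $d\le n$.*

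*Proof.* Fix $q\in\Omega$ and put $Z=f^{-1}(q)$. Define
$$
E=\{(p,w)\in M\times S^{d-1}:\ w\cdot(f(p)-q)>0\},\qquad W=\{w\in S^{d-1}:\ \max h_w>w\cdot q\}.
$$
The fibres of $E\to M\setminus Z$ are open hemispheres. The fibres of $E\to W$ are contractible by Lemma 7, since $\min h_w\le w\cdot q$. Therefore
$$
M\setminus Z\simeq W.
$$
If $Z$ is nonempty, Alexander duality gives
$$
\tilde H^i(Z)\cong\tilde H_{n-1-i}(W).\tag{6}
$$

Suppose $q\in\operatorname{int}\Omega$, so that $W=S^{d-1}$. An open subset of $S^n$ has no homology above degree $n$, and it has nonzero $H_n$ exactly when it is all of $S^n$. Hence $d\le n+1$, with equality exactly when $Z=\emptyset$. For $d\le n$, apply (6).

Suppose $q\in\partial\Omega$. Then $W=S^{d-1}\setminus C$, where $C$ is the outer normal cone of $\Omega$ at $q$. This closed convex cone is nonzero. It contains no line, since $\Omega$ has interior. For any nonzero $e\in C$, the set $\mathbb R^d\setminus C\cong W\times(0,\infty)$ is star-shaped about $-e$. So $W$ is contractible. Hence $Z\neq\emptyset$, and (6) finishes the proof. ∎

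This proves Theorem 3(a).

**Lemma 9.** *If $d=n$, then $V=f^{-1}(\operatorname{int}\Omega)$ has exactly two components $V_+$ and $V_-$. The proper maps $f:V_\pm\to\operatorname{int}\Omega$ have degrees $\pm1$ and connected fibres.*

*Proof.* Let $A=f^{-1}(\partial\Omega)$. The Vietoris–Begle theorem says that a surjection of compact Hausdorff spaces with acyclic fibres induces an isomorphism in Čech cohomology. By Proposition 8 it applies to $f:A\to\partial\Omega\cong S^{n-1}$. The sequence of the pair $(M,A)$ becomes
$$
0\to\tilde H^{n-1}(A)=\mathbb Z\to H^n_c(V)\to H^n(M)=\mathbb Z\to0 .
$$
Orient $M$. The middle group has one summand $\mathbb Z$ for each component of $V$, and the map to $H^n(M)$ is summation. So $V$ has two components.

By naturality, $f^*$ sends a generator of $H^n_c(\operatorname{int}\Omega)\cong\tilde H^{n-1}(\partial\Omega)$ to a generator $\pm(1,-1)$ of the kernel of summation. This gives the degrees.

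In particular, every fibre over $\operatorname{int}\Omega$ meets both $V_+$ and $V_-$. Such a fibre has exactly two components by Proposition 8, so it has exactly one in each. ∎

## 6. Proof of Theorem 3(b) and (c)

We use the following observation twice.

(∗) *Let $\phi$ be a proper smooth map between connected oriented $n$-manifolds, with connected fibres. Then the Jacobian of $\phi$ does not take both signs.*

Indeed, a regular point is isolated in its fibre, so it is the whole fibre. Its image is then a regular value, and the sign of the Jacobian at that point equals $\deg\phi$.

### Proof of (b)

There are regular points near $p$, so $d\ge n$. Near $p$ the planes $\Pi$ lie in $\mathbb R^d$, by continuity from the regular points. Since $d\lambda_p\ne0$, the function $\lambda$ takes both signs in every neighbourhood of $p$.

Suppose that $d=n+1$. Choose $q\in\operatorname{int}\Omega$ outside the hyperplane $f(p)+\Pi(p)$, and define
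$$
\phi=\frac{f-q}{|f-q|}:M\to S^n .
$$
Radial projection $\partial\Omega\to S^n$ is bijective. So by Proposition 8, $\phi$ is smooth and has connected fibres.

Near $p$, the Jacobian of $\phi$ is a nowhere zero continuous multiple of $\det(\partial_1f,\dots,\partial_nf,f-q)$. Since $f(p)-q\notin\Pi(p)$, it is also a nowhere zero continuous multiple of $\lambda$. It therefore takes both signs, contradicting (∗). Hence $d=n$.

Now $\lambda$ is the Jacobian of $f:M\to\mathbb R^n$. By Lemma 9 and (∗), $p$ lies in neither $V_+$ nor $V_-$. Thus $f(p)\in\partial\Omega$.

Use the form (3) with $k=n-1$, so that $F$ is real-valued and $\lambda=\partial_yF$. Let $w=(a,b)\neq0$ be an outer normal to $\Omega$ at $f(p)$. Then $p$ is a maximum point of $h_w$, and (4) shows that $b\ne0$. The Hessian at $p$ is semidefinite, and its last row is
$$
b\,(\partial_x\lambda,\ \partial_y\lambda)\neq0 .
$$
In a semidefinite matrix, a zero diagonal entry forces its whole row to vanish. So $\partial_y\lambda(p)\ne0$. As $\partial_y$ spans $\ker df_p$, the point $p$ is of the first kind.

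Finally, $\Pi=\mathbb R^n$ is constant near $p$. So $(f,\Pi)$ is not an immersion at $p$, and $f$ is not a wave front. ∎

### Proof of (c)

Let $\tau(f)=2$. If $\Sigma=\emptyset$, then $d=n+1$, because a closed $n$-manifold has no immersion into $\mathbb R^n$. The fibres of $f$ are connected and discrete, so $f$ is an embedding onto $\partial\Omega$.

Suppose that $\Sigma\ne\emptyset$. By (b), $d=n$, every singular point is of the first kind, and $f(\Sigma)\subset\partial\Omega$. Regular points map to $\operatorname{int}\Omega$. Hence $\Sigma=f^{-1}(\partial\Omega)$.

The map $f|_\Sigma$ is an immersion onto $\partial\Omega$ with connected fibres, so it is an embedding. In particular $\partial\Omega$ is smooth. Similarly, Lemma 9 shows that the maps $f:V_\pm\to\operatorname{int}\Omega$ are diffeomorphisms, with Jacobians of opposite signs.

Let $r$ be any function as in the definition of a convex fold. Define $t:M\to\mathbb R$ by
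$$
t=\pm\sqrt{r\circ f}\ \text{ on }V_\pm,\qquad t=0\ \text{ on }\Sigma .
$$
We check that $t$ is smooth near each $p\in\Sigma$. Both $r\circ f$ and its differential vanish along $\Sigma$, since $df(T_pM)=T_{f(p)}\partial\Omega$. In the chart (3), the vector $\partial_y^2f(p)=(0,\partial_y\lambda(p))$ is transverse to $df(T_pM)$. Therefore
$$
\partial_y^2(r\circ f)(p)=dr\big(\partial_y^2f(p)\big)\neq0 .
$$
It follows that $r\circ f=\lambda^2R$ near $p$, with $R$ smooth and positive. Thus near $p$ the function $t$ equals $\lambda\sqrt R$, up to one overall sign. So $t$ is smooth and $\partial_yt(p)\ne0$.

Consequently $(f,t)$ is a bijective immersion of $M$ onto the hypersurface $\{(z,t):t^2=r(z)\}$. It is a diffeomorphism, and $f$ is a convex fold.

To identify $M$, assume $0\in\operatorname{int}\Omega$ and let $\mu$ be the Minkowski gauge of $\Omega$. Choose a smooth convex nondecreasing function $\beta$ on $[0,\infty)$ that vanishes near $0$ and has $\beta(1)=1$. Take $r=1-\beta\circ\mu$. Then $M$ is diffeomorphic to the smooth closed convex hypersurface $\{t^2+\beta(\mu(z))=1\}$, and hence to the standard $S^n$.

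Conversely, a convex embedding has $\tau=2$ by [CL]. For a convex fold and $w\in S^{n-1}$, the critical points of $h_w$ are exactly the critical points of $z\mapsto w\cdot z$ on $\partial\Omega$. For almost every $w$ there are two, because $\partial\Omega$ is a convex hypersurface (a pair of points if $n=1$). So $\tau=2$. ∎

**Remark.** Non-degeneracy cannot be dropped from (b), even in corank one. Let $n\ge2$. Choose a smooth nondecreasing function $\eta$ with $\eta(s)=s$ near $0$ and $\eta(s)=1$ for $s\ge1$. In a chart $\mathbb R^{n-1}\times\mathbb R$ of $S^n$, the map
$$
(x,y)\mapsto\big(x,\ y\,\eta(|x|^2+y^2)\big)
$$
extends by the identity to a smooth homeomorphism of $S^n$. It has exactly one singular point, of corank one. Its composition with the round embedding is a frontal with $\tau=2$ and $d=n+1$.
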